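\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{conj}[thm]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\hh}{\mathsf{h}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\title{The quantum powers of a point on a Fano manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


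\begin{document}

\begin{abstract}
We prove that the class of a point has non-zero square in the small quantum cohomology of every Fano $4$-fold, and more generally of every Fano $n$-fold, $n\geq 4$, of pseudo-index at least $\min(n-3,n/2)$. Thus rational connectedness is detected by a three-point Gromov-Witten invariant of anticanonical degree at most $2n$. This bound is optimal. When the pseudo-index is at least $n/2$, we show that the class of a point is not nilpotent.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we look for the simplest Gromov-Witten invariants that detect the rational connectedness of a complex Fano manifold. The problem comes from the following conjecture.

\begin{conj}[Koll\'ar, \cite{Ko98}]\label{conj:Kollar}
Among smooth projective varieties, rational connectedness is invariant under symplectic deformation equivalence.
\end{conj}

Voisin \cite{Vo} and Tian \cite{Ti1} settled dimension $3$. In \cite{Ti2}, Tian proved the conjecture for rationally connected $4$-folds with $b_2=2$ and for Fano $4$-folds $X$ with $i(X)\geq 2$. Here the pseudo-index $i(X)$ is the least $-K_X$ degree of a rational curve. In the Fano case he found a non-zero invariant $\langle [pt],[pt],\ldots\rangle^X_{0,\beta}$, whose degree and remaining insertions depend on the geometry of $X$.

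Recently Wu \cite{Wu} proved the conjecture for all Fano manifolds, using invariants with a single point insertion. He also showed that if $2i(X)\geq n=\dim X$, then a descendant invariant with two point insertions is positive in the class of any very free curve \cite[Theorem 4.1]{Wu}. Non-zero invariants $\langle [pt],[pt],\ldots\rangle_{0,\beta}$ are known on rationally connected $3$-folds \cite{WZ} and on toric varieties \cite{Ta}. For toric Fano manifolds \cite{Ta} and rational homogeneous spaces \cite{FW}, three insertions suffice.

We remove the hypothesis on the pseudo-index from Tian's theorem, and we obtain the best possible degree and number of insertions. Write $*$ for the small quantum product, with the Novikov variables set equal to $1$.

\begin{thm}\label{thm:main}
Let $X$ be a Fano manifold of dimension $n\geq 4$ with $i(X)\geq\min(n-3,n/2)$, for instance an arbitrary Fano $4$-fold. Then $[pt]*[pt]\neq 0$. In particular there are classes $\beta$ and $\gamma$ such that
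\[
\langle [pt],[pt],\gamma\rangle^X_{0,\beta}\neq 0\quad\text{and}\quad -K_X\cdot\beta\leq 2n.
\]
\end{thm}

In the range $2i(X)\geq n$, which contains the Fano $4$-folds treated in \cite{Ti2}, we can allow any number of points.

\begin{thm}\label{thm:nilpotent}
Let $X$ be a Fano manifold of dimension $n\geq 4$ with $i(X)\geq n/2$. Then $[pt]^{*m}\neq 0$ for every $m\geq 1$.
\end{thm}

These theorems give a quantitative form of Conjecture \ref{conj:Kollar}.

\begin{cor}\label{cor:main}
Let $X$ be as in Theorem \ref{thm:main} and $m=2$, or as in Theorem \ref{thm:nilpotent} and $m\geq 2$. There is a class $\beta$ with $-K_X\cdot\beta\leq mn$ and the following property. On every smooth projective variety $Y$ symplectic deformation equivalent to $X$, any $m$ points lie on a genus zero stable map of class $\beta$.
\end{cor}

\begin{proof}
Choose a homogeneous class $\gamma$ that pairs non-trivially with $[pt]^{*m}$. By the splitting axiom the pairing is the sum over $\beta$ of the invariants with insertions $[pt],\ldots,[pt],\gamma$ and a fixed domain in $\Mbar_{0,m+1}$. One of them is non-zero, and the dimension constraint gives $-K_X\cdot\beta\leq mn$. The same invariant is non-zero on $Y$ (see \cite{LT}), so the evaluation map to $Y^m$ is surjective.
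\end{proof}

\begin{rem}
The bound $mn$ is optimal for every $m\geq 2$. A connected curve through two general points of a smooth quadric has $-K$ degree at least $2n$. A connected curve through $m$ general points of $\PP^{m-1}\times\PP^{m-1}$ has $-K$ degree at least $2m(m-1)=mn$. The quadric also shows that $\gamma$ cannot be omitted, since $\langle [pt],[pt]\rangle_{0,\beta}$ vanishes unless $-K\cdot\beta=n+1$.
\end{rem}

\begin{rem}
Theorem \ref{thm:main} cannot be proved by counting very free curves of small degree, as in \cite{Ti2}. Let $X=\PP(\OO\oplus\OO(2))$ over a smooth quadric $3$-fold. This is a Fano $4$-fold with $-K_X=2E+5h$, where $E$ is the negative section and $h$ is the hyperplane class of the base. A very free curve $C$ has $E\cdot C\geq 0$ and $h\cdot C\geq 2$, so $-K_X\cdot C\geq 10$.
\end{rem}

We therefore test the quantum product against curves of \emph{large} degree through one more general point. The cotangent line class at that point is semiample, and it only sees one component of the curve together with its special points. This idea is used for point descendants in \cite{OAI} and \cite{Wu}, after earlier work of Starr \cite{St}. We apply it with three point insertions in Sections \ref{sec:general} and \ref{sec:four}. This proves the cases of Theorem \ref{thm:main} not covered by Theorem \ref{thm:nilpotent}.

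For more points we cannot control the virtual class. Instead we let the degree tend to infinity and obtain a linear form $\chi$ with $\chi([pt])>0$. The main step is the inequality $\chi(a*a)\geq 0$, which forces $\chi$ to vanish on nilpotent elements. Hard Lefschetz reduces it to classes $a$ of small degree. For those we use the classical observation, familiar from de Finetti's theory, that many bounded random variables cannot all be pairwise negatively correlated by a fixed amount. The geometric input is a bound on bubbling when marked points collide (Lemma \ref{lem:loss}).

We do not prove that $[pt]*[pt]\neq 0$ for all Fano manifolds. Remark \ref{rem:limit} explains where the method stops.

\section{Rational curves through a general point}\label{sec:general}
From now on $X$ is a Fano manifold of dimension $n\geq 4$, $H=-K_X$ and $i=i(X)$. The degree of a curve is its $H$-degree, and all stable maps have genus zero. We write $\Mbar_{0,m}(X,k)$ and $\langle\cdots\rangle_k$ for the union of the moduli spaces, and the sum of the invariants, over the classes of degree $k$. ``Very general'' means generic over a countable field of definition of the data already chosen. Independent very general choices can thus be made in any order.

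The goal of this section is the following criterion.

\begin{thm}\label{thm:criterion}
Assume that the following hold for very general $x_1,x_2\in X$ and every $e>0$.
\begin{enumerate}
\item[(A)] The stable maps of degree $e$ through $x_1$ sweep out a subset of dimension less than $e$.
\item[(B)] If $T\subset\Mbar_{0,3}(X,e)$ is irreducible and locally closed, with $ev_1=x_1$ and $ev_2=x_2$ on $T$, then $\dim ev_3(T)\leq e-n$ or $\dim T\leq e-n+1$.
\end{enumerate}
Then $\langle\tau_{k-2n}[pt],[pt],[pt]\rangle_k>0$ whenever three very general points lie on a map $\PP^1\to X$ of degree $k$. In particular $[pt]*[pt]\neq 0$.
\end{thm}

We first collect some standard facts; see \cite[II.3, II.5]{Ko96} and \cite{BF}. Call a stable map a \emph{free tree} if all its non-constant components are free.
\begin{enumerate}
\item[(F1)] The non-free rational curves of bounded degree lie in a closed subset $X^{\nf}\subsetneq X$. The degree bound will be clear from the context. A rational curve through a very general point is free, and a free curve has degree at least $2$.
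\item[(F2)] The free trees form a smooth open substack of the expected dimension. Those of degree $e$ with $m$ marked points, $l$ of which map to given very general points, form a family of dimension $e+n-3+m-ln$, if there are any. The irreducible ones are dense in this family.
\item[(F3)] On a moduli space of virtual dimension $v$, the virtual class is a positive combination of the irreducible components of dimension $v$, plus a cycle supported on the other components.
\end{enumerate}
We also use the topological recursion relation \cite[Section 10.1]{CK}, in the form
\begin{equation}\label{eq:TRR}
\sum_k\langle\tau_j[pt],a,b\rangle_k=\sum_k\langle\tau_{j-1}[pt],a*b\rangle_k\qquad (j\geq 1).
\end{equation}

Fix $\nu$ such that $A=\nu H$ is very ample, and use $A$ to embed $X$ in $\PP^N$. Given $k$, we always put $d=\nu k$. There is a morphism from the space of stable maps to $\PP^N\times\PP^1$ of bidegree $(d,1)$ to the projective space of $\CC^{N+1}$-valued polynomials of degree at most $d$ (\cite{Gi}, \cite[Lemma 2.6]{LLY}). It sends a stable map to
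\begin{equation}\label{eq:factor}
P(t)=Q(t)P^0(t).
\end{equation}
Here $P^0$ defines the map on the component that dominates $\PP^1$. The scalar polynomial $Q$ vanishes where a tree is attached to that component, to order equal to the $A$-degree of the tree. By properness, a non-zero limit of polynomials defining maps to $X$ has the form \eqref{eq:factor}, with all trees in $X$. In particular every root of $Q$ then has multiplicity at least $\nu i$.

\begin{constr}
Fix a very general point $x\in X$ and a vector $\hat x\in\CC^{N+1}$ representing it. Let $\WW_k$ be the weighted projective space of pairs $(P,\epsilon)$, where
\[
P(t)=\hat x t^d+P_1t^{d-1}+\cdots+P_d,
\]
the entries of $P_l$ have weight $l$, and $\epsilon\in\CC$ has weight $1$. Let $\psi$ be the ample $\QQ$-divisor class of weight $1$. For $W\subset\WW_k$ closed of pure dimension $r$, put $\deg W=\psi^r\cdot W$.

A \emph{based map} is a map $f:\PP^1\to X$ with $f(\infty)=x$. We regard based maps of degree $k$ as points $(P,1)$ of $\WW_k$.

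Let $M_k\subset\Mbar_{0,3}(X,k)$ be the space of stable maps $(C,p_0,p_1,p_2,f)$ with $f(p_0)=x$. It has virtual dimension $k$. The component of $C$ containing $p_0$ is the \emph{root}, and the trees attached to it are the \emph{branches}. A non-zero tangent vector at $p_0$ determines a unique $t\in H^0(C,\OO(p_0))$ with that polar part and with $t(p_1)=0$. Let $P$ be the polynomial \eqref{eq:factor} of $(f,t)$, and let $\epsilon=t(p_2)$. We cannot have $(P,\epsilon)=(\hat xt^d,0)$, since the root would then be constant with only two special points. The coordinates $P_l$ and $\epsilon$ are homogeneous of degrees $l$ and $1$ in the tangent vector. Hence we get a morphism
\[
\pi:M_k\to\WW_k,
\]
and $\pi^*\psi$ is the cotangent line class at $p_0$. It identifies the maps with irreducible domain with the based maps.
\end{constr}

The next lemma counts the parameters on which $P$ depends.

\begin{lem}\label{lem:dimension}
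\begin{enumerate}
\item Let $V_1,\ldots,V_m\subset X$ be locally closed, let $t_1,\ldots,t_m\in\CC$ be distinct, and let $x$ be very general with respect to these data. The based maps of degree $k\geq 0$ with $f(t_j)\in V_j$ for all $j$ form a family of dimension at most $k-\sum\codim V_j$.
\item Fix the based map on the root. The position of a branch of degree $e>0$ depends on at most $e-1$ parameters. It depends on at most $e-i$ parameters if the branch has a non-free component.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By stratifying, we may assume that each $V_j$ is smooth and irreducible. Drop the condition $f(\infty)=x$, and consider a component of the resulting family on which $f(\infty)$ dominates $X$. Its tangent space at $f$ lies in $H^0(\VV)$, where $\VV\subset f^*T_X$ is the sheaf of sections tangent to $V_j$ at $t_j$. For general $f$, the global sections of $\VV$ span its fiber at $\infty$. So $\VV$ is globally generated and $h^0(\VV)=k-\sum\codim V_j+n$. Now pass to the fiber over $x$.

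(2) Only finitely many points of the root map to $X^{\nf}$. A branch attached at any other point has a free component. Its degree is then at least $2$, and at least $i+2$ if it also has a non-free component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Choose $x$ after $x_1$ and $x_2$. The locus $\{ev_1=x_1,\ ev_2=x_2\}\subset M_k$ has virtual dimension $v=k-2n$. We claim that each of its irreducible components $Y$ satisfies $\dim Y=v$ or $\dim\pi(Y)<v$. Consider a general member of $Y$, and let $f_0$ be the map on its root.

Suppose first that $\epsilon\neq 0$, and normalize $\epsilon=1$. If $p_1$ is on the root, then $f_0(0)=x_1$. If $p_1$ is on a branch of degree $e$, then by (A) the point $f_0(0)$ lies in a fixed subset of dimension at most $e-1$. The same holds for $p_2$ and $f_0(1)$. By Lemma \ref{lem:dimension}, $\dim\pi(Y)$ is at most $v$ minus the number of branches. If there is no branch, then $\dim Y=v$.

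Suppose next that $\epsilon=0$. Then $p_1$ and $p_2$ lie on one branch, of degree $e$, attached at $t=0$. Take the node as its third marked point. Stratify the space of such branches by irreducible sets $T$, each mapped by $ev_3$ onto a locally closed set $V$ with fibers of constant dimension. This can be done before $x$ is chosen. Our branch lies in one such $T$, and $f_0(0)\in V$. Let $b$ be the number of other branches. Lemma \ref{lem:dimension} bounds the dimension of the cone over $\pi(Y)$ by $k-e-(n-\dim V)-b$. Thus
\[
\dim\pi(Y)\leq v+\dim V-(e-n+1)-b.
\]
If $\dim\pi(Y)\geq v$, then (B) gives $b=0$ and $\dim T=\dim V=e-n+1$. In that case $\pi$ is generically finite on $Y$ and $\dim Y=v$. This proves the claim.

The class $\pi^*\psi^v$ vanishes on every cycle in a component with $\dim\pi(Y)<v$. It is non-negative on the components of dimension $v$, and positive on those that contain a based map. The first assertion follows from (F3). Since $X$ is rationally connected, a degree $k$ as in the statement exists \cite[IV.3.9, V.2.13]{Ko96}. Then $[pt]*[pt]\neq 0$, directly if $k=2n$ and by \eqref{eq:TRR} if $k>2n$.
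\end{proof}

\section{Fano manifolds of pseudo-index $n-3$}\label{sec:four}
The cases of Theorem \ref{thm:main} with $2i<n$ are $(n,i)=(4,1)$ and $(5,2)$. We treat them together. In this section $n\in\{4,5\}$ and $i=n-3$.

We will use the following observation several times.
\begin{enumerate}
\item[$(\dagger)$] Let $B_1,B_2$ be disjoint irreducible curves not contained in $X^{\nf}$. Then only finitely many non-free rational curves of degree less than $2i$ meet both.
\end{enumerate}
Indeed, such a curve meets $B_l$ in the finite set $B_l\cap X^{\nf}$. It cannot break, so by bend-and-break it does not move with two points fixed. Note also that, by (F2), only finitely many rational curves of degree $2$ pass through a very general point.

\begin{lem}\label{lem:short}
If two very general points $x_1,x_2$ lie on a stable map of degree at most $n+1$, then $\langle [pt],[pt]\rangle_{n+1}>0$. Hence $[pt]*[pt]\neq 0$.
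\end{lem}

\begin{proof}
Consider such a map, with two marked points over $x_1$ and $x_2$. If it is a free tree, then by (F2) its degree is $n+1$ and there are finitely many choices.Otherwise it has a non-free component $G$, and free components $B_1\ni x_1$ and $B_2\ni x_2$. By (F2) their images are disjoint, as their total degree is less than $n+1$. Since $2+i+2=n+1$, the map is the chain $B_1\cup G\cup B_2$, with degrees $2,i,2$. By $(\dagger)$ there are again finitely many choices.

The moduli space is therefore finite, non-empty and of virtual dimension $0$. So the invariant is positive by (F3), and so is $\langle [pt],[pt],H\rangle_{n+1}$.
\end{proof}

For the rest of the section we may assume:
\begin{equation}\label{eq:long}
\text{a stable map through two very general points has degree at least } n+2.
\end{equation}

\begin{lem}\label{lem:A}
Condition (A) holds.
\end{lem}

\begin{proof}
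By discarding components, it suffices to consider an irreducible family of chains of degree $e$ starting at $x_1$. Let $V$ be the closure of the locus of their end points. If the general chain is a free tree, then $\dim V\leq e-1$ by (F2). If $V=X$, then $e\geq n+2$. Otherwise $e\geq 2+i=n-1\geq\dim V$, and we must exclude equality.

If equality holds, the chain is $B\cup G$, with $B$ free of degree $2$ and $G$ non-free of degree $i$. The curve $B$ and the image $w\in B\cap X^{\nf}$ of the node are constant in the family, and the curves $G$ sweep out the divisor $V$. So $w\in V$, and by properness every point of $V$ is joined to $w$ in degree $i$. Also $B\cdot V>0$. As $B$ is free, a curve in its class passes through a second very general point, and this curve meets $V$. We get a chain of degree $n+1$, contrary to \eqref{eq:long}.
\end{proof}

\begin{lem}\label{lem:three}
A stable map through three very general points $x_1,x_2,x_3$ has degree at least $2n$.
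\end{lem}

\begin{proof}
Suppose it has degree $e\leq 2n-1$. We may assume that the domain consists of a central component $G$ and three chains, possibly empty, leading from $G$ to the three marked points. Removing one chain leaves degree at least $n+2$. So each chain has degree at most $n-3=i$. It has at most one non-constant component, which contains some $x_l$ and is free.

By (F2) the map is not a free tree. Hence $G$ is non-free and all three chains have positive degree. This forces $i=2$ and $n=5$, with chains of degree $2$ and $\deg G\leq 3$. By \eqref{eq:long} and $(\dagger)$, the points $x_1,x_2$ leave finitely many choices for $G$. But a curve of degree $2$ through the very general point $x_3$ cannot meet a fixed curve, by Lemma \ref{lem:dimension}(1).
\end{proof}

\begin{lem}\label{lem:B}
Condition (B) holds.
\end{lem}

\begin{proof}
Let $V$ be the closure of $ev_3(T)$, and assume $\dim V\geq e-n+1$. By Lemma \ref{lem:three} we have $V\neq X$, so $e\leq 2n-2$. In a general member of $T$, the chain from the first marked point to the second has degree at least $n+2$. The remaining degree is at most $n-4<i$, hence zero. Forgetting the third point therefore gives a chain.

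By (F2) this chain is not a free tree. Write it as $B_1\cup G\cup B_2$, where $B_l\ni x_l$ is a free component of degree $e_l$ and $G$ is a chain with a non-free component. Then $\deg G\leq 2n-6=2i$. Since $e_1+e_2\leq e-i\leq n+1$, the images of $B_1$ and $B_2$ are disjoint by \eqref{eq:long}.

Suppose $\deg G<2i$. The curve $B_l$ depends on at most $e_l-2$ parameters, and $G$ is then determined up to finitely many choices by $(\dagger)$. Hence $\dim T\leq e_1+e_2-3\leq e-i-3=e-n$, a contradiction.

So $\deg G=2i$, $e_1=e_2=2$, $e=2n-2$ and $\dim V=n-1$. By Lemma \ref{lem:A}, a general point $w_3\in V$ is not joined to $x_1$ or $x_2$ in degree at most $n-1=2+i$. Thus $G$ is irreducible and carries the third marked point. The curves $B_l$ and the images $w_l\in B_l\cap X^{\nf}$ of the two nodes are constant in the family.

If $\dim T>\dim V$, then $G$ moves while passing through $w_1,w_2,w_3$. By bend-and-break it degenerates to a stable map with two non-constant components, each of degree $i$. The one through $w_3$ contains neither $w_1$ nor $w_2$, by the previous paragraph. So the other contains both. This joins $x_1$ to $x_2$ in degree $n+1$, contrary to \eqref{eq:long}. Hence $\dim T=n-1=e-n+1$.
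\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $2i\geq n$, apply Theorem \ref{thm:nilpotent}. Otherwise either Lemma \ref{lem:short} applies, or Theorem \ref{thm:criterion} applies by Lemmas \ref{lem:A} and \ref{lem:B}. The degree bound is the dimension constraint.
\end{proof}

\section{Based maps of large degree}\label{sec:large}
In the rest of the paper we assume $2i\geq n$, and we put $p=\lceil i/2\rceil$. Then
\begin{equation}\label{eq:p}
1\leq p<i,\qquad n-i\leq 2p\leq i+1.
\end{equation}
Let $\HH^c=H^{c,c}(X,\RR)$. Call a class in $\HH^c$ \emph{positive} if it contains a smooth strongly positive form. Such forms are stable under pull-back and product, and a power of a K\"ahler form lies in the interior of their cone \cite[III.1]{De}. So for every $a\in\HH^p$, the classes $A^p\pm\eta a$ are positive for small $\eta>0$.

Let $Z_k\subset\WW_k$ be the closure of the set of based maps of degree $k$. It is empty or of pure dimension $k$. Put $g_k=\deg Z_k$. Put $t_j=j-1$ for $1\leq j\leq m$, and let $\tilde Z\to Z_k$ be a resolution on which the rational maps $\phi_j:f\mapsto f(t_j)$ are morphisms. For $a_j\in\HH^{c_j}$ and $k>c=\sum c_j$, define
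\[
I_k(a_1,\ldots,a_m)=d^{-c}\int_{\tilde Z}\psi^{k-c}\prod_j\phi_j^*a_j.
\]
We note two properties of these numbers.
\begin{enumerate}
\item[(I1)] If all entries other than $a_j$ and $a_l$ are $1$, the value is $I_k(a_j,a_l)$. Indeed the automorphism $(P(t),\epsilon)\mapsto(P(t+t_j\epsilon),(t_l-t_j)\epsilon)$ preserves $Z_k$ and $\psi$, and pulls back $(\phi_1,\phi_2)$ to $(\phi_j,\phi_l)$.
\item[(I2)] If the other entries are positive, then
\[
0\leq I_k(\ldots,A^{c+1},\ldots)\leq I_k(\ldots,A^c,\ldots).
\]
Indeed $\phi_j$ is given by the forms $P(t_j\epsilon)$ of weight $d$, so $d\psi-\phi_j^*A$ is effective.
\end{enumerate}

This section is devoted to the following estimates.

\begin{prop}\label{prop:estimates}
Let $k$ be large.
\begin{enumerate}
\item If $a,b\in\HH^p\cup\{1\}$ have total codimension $c$, then
\[
\langle\tau_{k-c}[pt],a,b\rangle_k=d^cI_k(a,b).
\]
\item We have $g_k\geq d^{-k}$ for infinitely many $k$. If $e$ is the degree of a very free curve on $X$, then $\langle\tau_{k-n}[pt],[pt],1\rangle_k\geq d^{n-e}g_{k-e}$.
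\item For fixed $a\in\HH^p$ we have $I_k(a,a)\geq -o(1)\,g_k$ as $k\to\infty$.
\end{enumerate}
\end{prop}

Part (2) is a quantitative version of \cite[Theorem 4.1]{Wu}.

\begin{proof}[Proof of (1)]
By (F2), $[M_k]^{vir}$ is the closure of the based maps plus a cycle supported on the closed set $M_k^{\nf}$ of maps with a non-free component. The first summand contributes $d^cI_k(a,b)$. We show that the integral over any $k$-dimensional subvariety of $M_k^{\nf}$ vanishes. By positivity of $A^p\pm\eta a$ and $A^p\pm\eta b$, we may assume $a,b\in\{A^p,1\}$.

Suppose $l$ of the two insertions equal $A^p$, and represent them by general linear sections that avoid $x$. Allow all affine coordinates $t$ on the root minus $p_0$. By Lemma \ref{lem:dimension}, the polynomials $P$ arising from $M_k^{\nf}$ depend on at most $k-i$ parameters. Given $P$, a marked point constrained to a linear section has finitely many possible values of $t$. So the triples $(P,t(p_1),t(p_2))$ depend on at most $k-i+2-l$ parameters. The affine group acts on them with finite stabilizers. Hence the constrained locus has image of dimension at most $k-i-l$ in $\WW_k$. By \eqref{eq:p} this is less than $k-lp$, so the integral vanishes.
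\end{proof}

\begin{proof}[Proof of (2)]
We use B\'ezout's inequality in the following form. Let $W\subset\WW_k$ be closed of pure dimension $r$. Suppose that some forms of weight $d$ cut out on $W\cap\{\epsilon\neq 0\}$ a set of dimension $r-c$. Then the closures of its components of dimension $r-c$ have total degree at most $d^c\deg W$. To see this, intersect with general linear combinations of the forms one at a time, and discard the components in $\{\epsilon=0\}$.

A point with $\epsilon=1$ is cut out in this way. So $g_k\geq d^{-k}$ whenever a based map of degree $k$ exists, which happens for infinitely many $k$.

Next we check condition (A). As in Lemma \ref{lem:A}, only chains from $x_1$ with a non-free component need attention. They have degree at least $2i\geq n$. If such a chain ends at a very general point, both of its end components are free and its degree is at least $3i>n$. Thus (A) holds.

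Let $Z'\subset\WW_k$ be the closure of the based maps with $f(0)=x_1$. It has pure dimension $k-n$. In the locus $\{ev_1=x_1\}\subset M_k$, the maps with a non-constant branch have image of dimension less than $k-n$, by (A) and Lemma \ref{lem:dimension}. The other maps are free trees. Therefore
\[
\langle\tau_{k-n}[pt],[pt],1\rangle_k=\deg Z'.
\]

The points joined to $x_1$ by a very free curve of degree $e$ form an open set containing $x$. Each component of the space of based maps is invariant under translation of $t$. So for a general based map $f_0$ of degree $k-e$, in any component, we can attach at $t=0$ a very free curve of degree $e$ with a point $p_1$ over $x_1$. The resulting map has $H^1(C,f^*T_X(-p_0-p_1))=0$, and so it can be smoothed with both values fixed.

It follows that $Z'$ contains the image of $Z_{k-e}$ under $(P,\epsilon)\mapsto(t^{\nu e}P,\epsilon)$. This image has dimension $k-e$ and degree $g_{k-e}$. It lies in the locus where $t^{\nu e}$ divides $P$. On $Z'\cap\{\epsilon\neq 0\}$ that locus has dimension at most $k-e$ by Lemma \ref{lem:dimension}, and it is cut out by the forms $\epsilon^lP_{d-l}$ with $l<\nu e$. B\'ezout's inequality gives $g_{k-e}\leq d^{e-n}\deg Z'$.
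\end{proof}

For (3) we need to know that (I2) is almost an equality. The loss occurs where the points $t_j\epsilon$ collide, and we have to bound it independently of $k$.

\begin{lem}\label{lem:loss}
Let $0\leq c_j\leq p$ for all $j$, and let $k>mp$. If $c_1<p$, then
\[
I_k(A^{c_1+1},A^{c_2},\ldots,A^{c_m})\geq\Big(1-\frac{imp}{k}\Big)I_k(A^{c_1},A^{c_2},\ldots,A^{c_m}).
\]
The same holds with any other index in place of $1$.
\end{lem}

\begin{proof}
The argument does not use the value of $t_1$, so we only treat the first index. Choose very general linear sections $L_j\subset X$ of codimension $c_j$. Let $W\subset\WW_k$ be the closure of the based maps with $f(t_j)\in L_j$ for all $j$, and put $c=\sum c_j$. By Bertini's theorem, $\deg W=d^cI_k(A^{c_1},\ldots,A^{c_m})$.

On the normalization of $W$, the forms $P(t_1\epsilon)$ define a linear system of class $d\psi$. Its moving part has degree $d^{c+1}I_k(A^{c_1+1},\ldots,A^{c_m})$. The divisor of $\epsilon$ has degree $\deg W$. So it suffices to prove that
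\begin{equation}\label{eq:order}
\ord_YP(t_1\epsilon)\leq\nu ic\cdot\ord_Y\epsilon
\end{equation}
for every prime divisor $Y$ on the normalized affine cone over $W$. Here the order of a vector is the least order of its entries.

\emph{Step 1: divisors on which $\epsilon\neq 0$.}
Consider a point $(P,1)\in W$, written as in \eqref{eq:factor}. The map defined by $P^0$ sends $t_j$ to $L_j$ unless $Q(t_j)=0$. A root of $Q$ at $t_j$ lowers the degree of this map by at least $i$ and removes $c_j<i$ conditions. Any other root lowers the degree by at least $2$ and adds at most one parameter. By Lemma \ref{lem:dimension}(1), the locus $P(t_1)=0$ has codimension at least $i-c_1\geq 2$ in $W\cap\{\epsilon=1\}$. Thus \eqref{eq:order} holds if $\ord_Y\epsilon=0$.

\emph{Step 2: a formal arc through $Y$.}
Assume $\alpha=\ord_Y\epsilon>0$. Keep the $L_j$ fixed and let $x$ vary in an affine chart, with one coordinate of $\hat x$ equal to $1$. Our cone is a very general fiber of a variety over $X$ of dimension $r+1$, where $r=k+n-c$. We may thus take $Y$ to be a prime divisor on the normalization of this variety, dominating $X$.

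Let $\kappa$ be an algebraic closure of $\CC(Y)$. The completed local ring of $Y$ embeds in $R=\kappa[[s]]$ in such a way that $\ord_Y=\ord_s$ and $\epsilon=s^\alpha$. We obtain a polynomial $P\in R[t]^{N+1}$. Write $P|_{s=0}=QP^0$ with $Q$ monic, and let $f_0:\PP^1_\kappa\to X$ be the map defined by $P^0$. The field $\kappa$ has transcendence degree $r$ over $\CC$. Since normalization is finite, $\kappa$ is algebraic over the field generated by the coefficients of $P|_{s=0}$.

Let $S=\PP^1_R$. Let $\Sigma$ be the finite subset of the closed fiber consisting of the origin $t=0$ and the roots of $Q$. Then $P$ defines a morphism $f:S\setminus\Sigma\to X$, which maps the curve $t=t_js^\alpha$ into $L_j$. These curves are disjoint outside $\Sigma$. The sections of $f^*T_X$ that are tangent to $L_j$ along the $j$th curve, for every $j$, form a vector bundle on $S\setminus\Sigma$. Its reflexive extension $\VV$ to the regular surface $S$ is locally free. The restriction $\VV_0$ of $\VV$ to the closed fiber has degree $k-c=r-n$.

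A $\CC$-derivation $\xi$ of $\kappa$ acts on $R[t]$ coefficientwise, killing $s$ and $t$. It preserves the curves $t=t_js^\alpha$. So $\xi f$ is a section of $\VV$ on $S\setminus\Sigma$, and hence on $S$.

\emph{Step 3: the sections $\xi f$ generate $\VV$.}
The bundles $\VV_0$ and $f_0^*T_X$ agree outside $\Sigma$. Let $\mathcal{U}$ be their intersection in the sheaf of rational sections. Each $\xi f_0$ is a section of $\mathcal{U}$. These sections span the fiber at $\infty$, because $Y$ dominates $X$. So $\mathcal{U}$ and $\VV_0$ are globally generated, and
\[
h^0(\mathcal{U})=r-\operatorname{length}(\VV_0/\mathcal{U}).
\]

Let $b$ be the number of distinct non-zero roots of $Q$. Near such a root, $(\det\VV)^{\otimes\nu}$ is trivialized by $P$, and $(\det f_0^*T_X)^{\otimes\nu}$ by $P^0$. Thus $(\det f_0^*T_X)^{\otimes\nu}=Q\cdot(\det\VV_0)^{\otimes\nu}$ there. So the length of $\VV_0/\mathcal{U}$ at this root is at least $i\geq 2$, and $h^0(\mathcal{U})\leq r-2b$.

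On the other hand, if $\xi f_0=0$, then $\xi$ kills the coefficients of $P^0$, as one of its leading coefficients is $1$. If $\xi$ also kills the $b$ non-zero roots of $Q$, then $\xi=0$. The $\xi f_0$ therefore span a space of dimension at least $r-b$. We conclude that $b=0$, that $\mathcal{U}=\VV_0$, and that the $\xi f_0$ span $H^0(\VV_0)$.

By Nakayama's lemma we can choose $\xi_1f,\ldots,\xi_nf$ forming a basis of $\VV$ at the origin. The section $(\xi_1f\wedge\cdots\wedge\xi_nf)^{\otimes\nu}$ of $f^*\OO(A)=\OO(d)$ is a polynomial $w\in R[t]$. In the local ring of the origin,
\begin{equation}\label{eq:w}
w=\text{unit}\cdot\prod_j(t-t_js^\alpha)^{\nu c_j}.
\end{equation}

\emph{Step 4: the estimate.}
For rational $\rho>0$, consider the valuation
\[
v_\rho\Big(\sum_l y_l(t-t_1s^\alpha)^l\Big)=\min_l\,(\ord_sy_l+l\rho),\qquad y_l\in R.
\]
It satisfies $v_\rho(\xi y)\geq v_\rho(y)$ for all $y$ in the fraction field of $R[t]$. Let $F$ be an entry of $P$ of least valuation. The corresponding homogeneous coordinate trivializes $K_X^{\otimes\nu}$ on an affine chart of $X$. So $w/F$ is a polynomial over $\CC$ in the entries of $P/F$ and their derivatives along $\xi_1,\ldots,\xi_n$. Hence $v_\rho(w/F)\geq 0$, and \eqref{eq:w} gives
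\begin{equation}\label{eq:val}
v_\rho(P)\leq v_\rho(w)\leq\nu c_1\rho+\nu c\alpha.
\end{equation}

Put $\mu=\ord_sP(t_1s^\alpha)$. We may assume $\mu>0$. The function $v_\rho(P)$ is piecewise linear in $\rho$, tends to $0$ as $\rho\to 0$, and equals $\mu$ for large $\rho$. Take the least $\rho$ with $v_\rho(P)=\mu$. The reduction of $s^{-\mu}P(t_1s^\alpha+s^\rho\tau)$ at $s=0$ is a polynomial in $\tau$ of some degree $l\geq 1$, and $\mu\geq l\rho$. This polynomial is a limit of polynomials defining maps to $X$. It either defines a non-constant map to $X$, or has a root of multiplicity at least $\nu i$. In both cases $l\geq\nu i$. Now \eqref{eq:val} gives $\mu\leq c_1\mu/i+\nu c\alpha$. Since $c_1<i$, we get $\mu\leq\nu ic\alpha$, which is \eqref{eq:order}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:estimates}(3)]
Fix $m\geq 2$, and fix $\eta>0$ such that the classes $b_{\pm}=(A^p\pm\eta a)/2$ are positive. For $\sigma\in\{\pm1\}^m$ put $w_\sigma=I_k(b_{\sigma_1},\ldots,b_{\sigma_m})\geq 0$. Then $\sum w_\sigma=I_k(A^p,\ldots,A^p)$. By (I2) and Lemma \ref{lem:loss},
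\[
(1-\delta)g_k\leq\sum_\sigma w_\sigma\leq g_k,\qquad\text{where }\delta=im^2p^2/k.
\]

Fix $j\neq l$. By (I1) and (I2), the sum of the $w_\sigma$ with prescribed $\sigma_j$ and $\sigma_l$ is at most $I_k(b_{\sigma_j},b_{\sigma_l})$. The four upper bounds add up to $I_k(A^p,A^p)\leq g_k$. So the four differences add up to at most $\delta g_k$, and
\[
\sum_\sigma w_\sigma\sigma_j\sigma_l\leq\eta^2I_k(a,a)+\delta g_k.
\]
It follows that
\[
0\leq\sum_\sigma w_\sigma(\sigma_1+\cdots+\sigma_m)^2\leq mg_k+m(m-1)\big(\eta^2I_k(a,a)+\delta g_k\big).
\]
Thus $\eta^2I_k(a,a)\geq-\big(\frac{1}{m-1}+\delta\big)g_k$. Let $k\to\infty$ and then $m\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:nilpotent}}
The space $\HH=\bigoplus_c\HH^c$ is a commutative real algebra under $*$, because virtual classes are algebraic. Let $\hh$ be quantum multiplication by $H$ on $\HH$. It is self-adjoint for the Poincar\'e pairing. It is the sum of the cup product with $H$ and of operators that lower the codimension by at least $i-1$.

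\begin{lem}\label{lem:generate}
There is an integer $s$ such that $\hh^s\HH\subset\sum_{l\geq 0}\hh^l\HH^p$.
\end{lem}

\begin{proof}
Let $U=\sum_l\hh^l\HH^{\leq p}$ and $U_0=\sum_lH^l\cup\HH^{\leq p}$. By the Lefschetz decomposition, $\HH=U_0\oplus U_0^\perp$, and $U_0^\perp$ lies in codimensions at most $n-p-1$.

Let $0\neq v\in U^\perp$, and let $v_j\in\HH^j$ be its component of highest codimension. For $a\in\HH^c$ with $c\leq p$ and $l=n-j-c\geq 0$, we have $0=\int v\cup\hh^la=\int v_j\cup H^l\cup a$. So $v_j\in U_0^\perp$. It follows that $j\leq n-p-1$ and that $U^\perp$ injects into $\HH/U_0$. Moreover $\hh v-H\cup v$ lies in codimensions at most $n-p-i\leq p$, and hence in $U_0$. The injection therefore takes $\hh$ to the cup product with $H$, and $\hh$ is nilpotent on $U^\perp$.

By self-adjointness, a power of $\hh$ maps $\HH$ into $U$. Finally, since $p<i$, we have $\hh^{p-c}a=H^{p-c}\cup a\in\HH^p$ for $a\in\HH^c$ and $c\leq p$.
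\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
For $j\geq 1$ define a linear form on $\HH$ by
\[
\Lambda_j(a)=j!\sum_k\langle\tau_{j-1}[pt],a\rangle_k,
\]
and fix a norm on the dual of $\HH$. If $a,b$ are homogeneous of total codimension $c$, then $\Lambda_j(a*b)=j!\,\langle\tau_j[pt],a,b\rangle_{j+c}$ by \eqref{eq:TRR}. Since $H\cup[pt]=0$, the divisor equation gives
\[
\Lambda_j(\hh a)=\frac{j+1+c}{j+1}\,\Lambda_{j+1}(a)\qquad\text{for }a\in\HH^c.
\]
Hence, for each fixed $l\geq 0$,
\begin{equation}\label{eq:shift}
\Lambda_{j+l}=\Lambda_j\circ\hh^l+O(\|\Lambda_j\|/j).
\end{equation}

Proposition \ref{prop:estimates} and (I2) give the following, for large $j$ and fixed $a\in\HH^p$.
\begin{enumerate}
\item[(i)] $\Lambda_j(1)=j!\,g_j\geq 0$, and $\Lambda_j(1)\geq(3\nu)^{-j}$ for infinitely many $j$.
\item[(ii)] $|\Lambda_j(a)|=O(\Lambda_{j+p}(1))$.
\item[(iii)] $\Lambda_j(a*a)\geq-o(1)\,\Lambda_{j+2p}(1)$.
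\item[(iv)] $\Lambda_j([pt])\geq C_0\,\Lambda_{j+n-e}(1)$ for a constant $C_0>0$.
\end{enumerate}
Apply Lemma \ref{lem:generate} to a basis of $\HH$, and use \eqref{eq:shift} and (ii). We find constants $C_1$ and $l_1$ with
\begin{equation}\label{eq:norm}
\|\Lambda_{j+s}\|\leq C_1\sum_{l=0}^{l_1}\Lambda_{j+l}(1)+O(\|\Lambda_j\|/j).
\end{equation}

We now average over $j$, using a device of Patterson \cite{Pa}. The number $u=\limsup\|\Lambda_j\|^{1/j}$ is positive by (i) and finite by \eqref{eq:shift}. Choose $0=j_0<j_1<\cdots$ with $\|\Lambda_{j_l}\|u^{-j_l}\geq\exp(-(j_l-j_{l-1})/l)$. Put $\theta_0=1$, and $\theta_j=\theta_{j-1}\exp(1/l)$ for $j_{l-1}<j\leq j_l$. Then $\theta_{j+1}/\theta_j\to 1$. The series $\sum\theta_j\|\Lambda_j\|z^j$ converges for $0<z<1/u$ and diverges at $z=1/u$.

For a real sequence $y_j$ that is $O(\|\Lambda_{j+l}\|)$ for some integer $l$, let
\[
\mathcal{M}(y_j)=\lim_{z\uparrow 1/u}\frac{\sum\theta_jy_jz^j}{\sum\theta_j\|\Lambda_j\|z^j},
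\]
where the limit is taken along a fixed ultrafilter. This mean is linear and monotone. It ignores finitely many terms, vanishes on sequences that are $o(\|\Lambda_{j+l}\|)$, and satisfies $\mathcal{M}(y_{j+1})=u\,\mathcal{M}(y_j)$.

Put $\chi(a)=\mathcal{M}(\Lambda_j(a))$. Then $\chi\circ\hh=u\chi$ by \eqref{eq:shift}, and $\chi(1)>0$ by \eqref{eq:norm}. By (iv) we have $\chi([pt])>0$. By (iii) we have $\chi(a*a)\geq 0$ for $a\in\HH^p$.

Let $v\in\HH$ be arbitrary. Write $\hh^sv=\sum\hh^la_l$ with $a_l\in\HH^p$, and put $a=\sum u^{l-s}a_l$. Then $\chi(v*v')=\chi(a*v')$ for all $v'\in\HH$. Hence $\chi(v*v)=\chi(a*a)\geq 0$. The Cauchy-Schwarz inequality now gives
\[
\chi(v)^2\leq\chi(1)\,\chi(v*v)\qquad\text{for all }v\in\HH.
\]
Starting from $v=[pt]$, we find $\chi([pt]^{*2^l})>0$ for every $l$. So $[pt]$ is not nilpotent.
\end{proof}

\begin{rem}\label{rem:limit}
The first case not covered by Theorem \ref{thm:main} is $(n,i)=(5,1)$, and there our dimension estimates are false. On the Fano $5$-fold $\PP(\OO\oplus\OO(4))$ over $\PP^4$, the fibers have degree $2$ and the lines in the negative section have degree $1$. The stable maps of degree $3$ through a general point therefore sweep out a divisor, so (A) fails. Two general points are joined in degree $5<n+1$, so the proof of Lemma \ref{lem:short} fails as well. This variety is toric, so it is not a counterexample \cite{Ta}. We also leave open whether $[pt]$ can be nilpotent when $(n,i)$ is $(4,1)$ or $(5,2)$.
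\end{rem}

\end{document}
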